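\documentclass[paper=a4,abstract=true,11pt,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\op[1]{\textnormal{\texttt{#1}}}
\newcommand\Adj{\op{adj}}
\newcommand\Deg{\op{deg}}
\newcommand\Nbr{\op{nbrhood}}
\newcommand\Next{\op{next\_nbr}}
\newcommand\Path{\op{spath}}
\newcommand\Succ{\op{spath\_succ}}
\newcommand\Dist{\op{dist}}
\newcommand\rank{\op{rank}}
\newcommand\sel{\op{select}}
\DeclareMathOperator\steps{steps}
\DeclareMathOperator\climb{climb}
\DeclareMathOperator\pre{pre}
\DeclareMathOperator\dep{depth}

\title{Succinct Permutation Graphs, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
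\maketitle

\begin{abstract}
We give a short proof of the theorem of Tsakalidis, Wild, and Zamaraev that permutation graphs
have succinct representations with fast adjacency, neighborhood, degree, distance, and
shortest-path queries. The proof assumes only bitvectors with rank and select, and basic
navigation in succinct trees. Its main idea is that the vertices which need a distance label
have redundant entries in the permutation, so the labels can be written over those entries.
This removes the need for a succinct distance oracle for proper interval graphs.
Succinct range searching is not needed either: we estimate each degree and store the error.

One data structure, with an optional index for degrees, yields both parts of the original theorem.
It also gives more: in succinct space, the time for degree queries drops from
$O(\log n/\log\log n)$ to an arbitrarily slowly growing function of~$n$.
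\end{abstract}

\section{Introduction}

A \emph{succinct} representation of a graph answers queries without decompression, in space that
matches the information-theoretic minimum for its class to leading order.
We consider \emph{permutation graphs} (PGs), whose edges are the inversions of a permutation.
For PGs on $n$ vertices, the minimum is $(1+o(1))\,n\lg n$ bits~\cite{BG}.
That leaves room for the permutation, but not for a second array of the same size.
The queries of interest are these:
\begin{itemize}\itemsep0pt
\item $\Adj(u,v)$ tests whether $\{u,v\}$ is an edge;
\item $\Nbr(v)$ lists the neighbors of $v$, and $\Deg(v)$ counts them;
\item $\Next(v,w)$ returns the entry that follows $w$ in a fixed adjacency list of $v$;
\item $\Path(u,v)$ lists a shortest path from $u$ to $v$, $\Dist(u,v)$ returns its length,
      and $\Succ(u,v)$ returns its second vertex.
\end{itemize}

\paragraph{Data structures.}
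The main theorem of Tsakalidis, Wild, and Zamaraev~\cite[Thm.\,3.1]{TWZ} provides two succinct
data structures, with the guarantees in columns (a) and (b) of Table~\ref{tab:results}.
We prove the bounds in the last column (Theorem~\ref{thm:main}), which imply both.

\begin{table}[tbh]
\caption{The two parts of \cite[Thm.\,3.1]{TWZ} and the result proved here.
Times are asymptotic upper bounds, $\lambda=\lg n/\lg\lg n$, and $\varepsilon>0$ is any constant.
The bound marked $*$ takes $O(n\log n/\tau)$ further bits, for any integer $1\le\tau\le\lambda$.}
\label{tab:results}
\centering\small\medskip
\begin{tabular}{rccc}
\toprule
 & \textbf{\cite{TWZ}, part (a)} & \textbf{\cite{TWZ}, part (b)} & \textbf{Theorem~\ref{thm:main}}\\
\midrule
Bits beyond $n\lg n$ & $o(n\log n)$ & $(6.17+\varepsilon)n+o(n)$ & $(6+\varepsilon)n+o(n)$\\
\midrule
\Adj, \Dist, \Succ & $\lambda$ & $1$ & $1$\\
\Path & $(\mathit{dist}+1)\lambda$ & $\mathit{dist}+1$ & $\mathit{dist}+1$\\
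\Nbr & $(\mathit{deg}+1)\lambda$ & $\mathit{deg}+1$ & $\mathit{deg}+1$\\
\Next & -- & $1$ (amortized) & $1$ (amortized)\\
\Deg & $\lambda$ & $\mathit{deg}+1$ & $\mathit{deg}+1$, or $\tau$ ($*$)\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{What becomes simpler.}
Distances are the difficult part. The proof in~\cite{TWZ} uses a characterization by Bazzaro and
Gavoille~\cite{BG} to pass to two proper interval graphs. It stores these with the oracle of
He et al.~\cite{HMNWW}, which rests on a two-tier tree decomposition developed to convert between
level order and preorder in constant time and $O(n)$ bits.

We avoid that conversion problem by writing the preorder numbers down. Only the left-to-right
maxima of the permutation need one. Their values form an increasing sequence and can be recovered
from two bitvectors, so their array cells are free to hold the preorder numbers.
The graph theory that remains takes two short lemmas, which we prove in full.

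For neighborhoods, one loop on a tree replaces the modified range-maximum index of~\cite{TWZ}.
For degrees, a recursion on plain tables replaces the succinct grids of Bose et al.~\cite{BHMM}.
The space bound needs neither entropy compression nor the arrays of Dodis et al.~\cite{DPT}.

\paragraph{Further related work.}
Several of our ingredients are known. The vertex sets $A$ and $B$ and the extremal neighbors
$a^\pm,b^\pm$ below come from~\cite{BG}. Their encoding by four bitvectors is from~\cite{TWZ}.
That paper also notes that the bitvectors determine the permutation on $A$ and $B$, and uses this
for bipartite PGs and semi-distributed representations.
Reading distances off a tree of greedy moves is standard for interval graphs~\cite{CLSS,GP,HMNWW};
in particular, the rule ``depth difference plus one comparison'' in Lemma~\ref{lem:steps} appears
in the labeling scheme of Gavoille and Paul~\cite{GP}.
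The tree in Section~\ref{sec:nbr} is the 2d-heap of Fischer and Heun~\cite{FH}, applied to blocks
as in~\cite{FH,TWZ}. The recursion in Section~\ref{sec:deg} is a sampled version of the descent
in a range tree or multiary wavelet tree~\cite{Chazelle,FMMN}; see Wei and Yi~\cite{WY} for range
counting with additive error. The two steps that we have not seen used for this problem are
overwriting the redundant cells and storing degrees as corrections to an estimate.

We know of no proof of the theorem other than the one in~\cite{TWZ}.
Gawrychowski and Janczewski~\cite{GJ} apply the Gavoille--Paul rule directly to $A\cup B$ and
obtain optimal distance labels, but these total about $3n\lg n$ bits.
The succinct structures of Acan et al.~\cite{Acan} cover the larger class of circle graphs,
without distance queries.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and states the two tools we assume.
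Section~\ref{sec:ds} contains the theorem and its proof, and
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Let $[i..j]=\{i,\dots,j\}$ and $[n]=[1..n]$, and let $\lg$ be the binary logarithm.
The model is the word-RAM with words of $\Theta(\log n)$ bits, and we assume $n\ge4$.
The closed neighborhood $N[v]$ consists of $v$ and its neighbors.
Vertices in different components have distance $\infty$, and $\min\emptyset=\infty$.

\subsection{Permutation Graphs}

As in~\cite{TWZ}, graphs are unlabeled, so the representation chooses the vertex names.
We take the vertex set to be $[n]$ and fix a permutation $y$ of $[n]$ (called $\pi^{-1}$
in~\cite{TWZ}) such that $u<v$ are adjacent iff $y(u)>y(v)$.
We picture $v$ as the point $(v,y(v))$ and call $y(v)$ its \emph{height}.
Write $u\prec v$ if $u<v$ and $y(u)<y(v)$. This is a strict partial order, and two distinct
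vertices are adjacent iff they are incomparable. The neighbors of $v$ thus form two sets:
$N^-(v)$, to its left and higher, and $N^+(v)$, to its right and lower.

Let $A=\{v:N^-(v)=\emptyset\}$ be the set of left-to-right maxima and
$B=\{v:N^+(v)=\emptyset\}$ the set of right-to-left minima. On each of them, $y$ is increasing.
For any vertex $v$, define
\begin{align*}
a^+(v)&=\text{the highest $w$ with $w\le v$}, &
a^-(v)&=\text{the leftmost $w$ with $y(w)\ge y(v)$},\\
b^-(v)&=\text{the lowest $w$ with $w\ge v$}, &
b^+(v)&=\text{the rightmost $w$ with $y(w)\le y(v)$}.
\end{align*}
These definitions give $a^\pm(v)\in A\cap N[v]$ and $b^\pm(v)\in B\cap N[v]$.
The \emph{half-turn}, which reverses both axes, preserves the graph and reverses $\prec$.
It exchanges $N^-$ with $N^+$, $a^+$ with $b^-$, and $b^+$ with $a^-$.

\subsection{Succinct Data Structures}

The proof uses the following two classical results and no others.

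\begin{lemma}[Bitvectors \cite{Jacobson,Clark}]
\label{lem:bits}
A bitvector $X[1..n]$ can be stored in $n+o(n)$ bits with constant-time access to $X[i]$,
to the number $\rank(X,i)$ of ones in $X[1..i]$, and to the position $\sel(X,i)$ of the $i$th one.
\end{lemma}

\begin{lemma}[Ordinal trees \cite{MR}; see also \cite{NS}]
\label{lem:trees}
An ordered rooted tree with $r$ nodes, named by their preorder ranks, can be stored in
$2r+o(r)$ bits so that \op{parent}, \op{prev\_sibling}, and \op{last\_child} take constant time.
Each returns null if the requested node does not exist.
\end{lemma}

\section{Data Structure for Permutation Graphs}
\label{sec:ds}

\begin{theorem}[Succinct PG]
\label{thm:main}
Let $\varepsilon>0$ be a constant and $G$ a permutation graph on $n$ vertices.
\begin{enumerate}
\item[\textup{(i)}] $G$ has a representation of $n\lg n+(6+\varepsilon)n+o(n)$ bits that answers
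\Adj, \Dist, and \Succ{} in $O(1)$ time, $\Nbr(v)$ and $\Deg(v)$ in $O(\Deg(v)+1)$ time,
and $\Path(u,v)$ in $O(\Dist(u,v)+1)$ time. It answers \Next{} in $O(1)$ time, amortized over a
pass through the adjacency list, with $O(1)$ words of working memory and no state kept between calls.
\item[\textup{(ii)}] For any integer $1\le\tau\le\lg n/\lg\lg n$, adding $O(n\log n/\tau)$ bits
allows us to answer \Deg{} in $O(\tau)$ time.
\end{enumerate}
\end{theorem}

Part (b) of \cite[Thm.\,3.1]{TWZ} follows from (i). Part (a) follows from (i) and (ii) with
$\tau=\lfloor\lg n/\lg\lg n\rfloor$, which gives $n\lg n+O(n\log\log n)$ bits in total.
Throughout the proof, $c=\lceil5/\varepsilon\rceil$.

\subsection{An Array with Free Cells}
\label{sec:array}

We store four bitvectors of length $n$ using Lemma~\ref{lem:bits}:
$\mathtt A_x$ and $\mathtt B_x$ mark the vertices in $A$ and $B$, while
$\mathtt A_y$ and $\mathtt B_y$ mark their heights.
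We also store an array $\Pi[1..n]$ with entries in $[n]$, where $\Pi[v]=y(v)$ for $v\notin A$.

\paragraph{Adjacency.}
The $i$th vertex of $A$ from the left is also the $i$th from below, so
\[
y(v)=\begin{cases}
\sel(\mathtt A_y,\rank(\mathtt A_x,v)) & \text{if }\mathtt A_x[v]=1,\\
\Pi[v] & \text{otherwise.}
\end{cases}
\]
Hence $y$, and with it \Adj, can be evaluated in constant time.
\emph{The cells $\Pi[v]$ with $v\in A$ are still unused.} We fill them in Section~\ref{sec:dist}.

\paragraph{Extremal neighbors.}
Since $y$ increases on $A$, the vertex $a^+(v)$ is the last element of $A$ in $[1..v]$, and
$a^-(v)$ is the first element of $A$ of height at least $y(v)$.
Together with the symmetric statements for $B$, this gives the constant-time formulas of~\cite{TWZ}:
\begin{align*}
a^+(v)&=\sel(\mathtt A_x,\rank(\mathtt A_x,v)), &
a^-(v)&=\sel(\mathtt A_x,\rank(\mathtt A_y,y(v)-1)+1),\\
b^+(v)&=\sel(\mathtt B_x,\rank(\mathtt B_y,y(v))), &
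b^-(v)&=\sel(\mathtt B_x,\rank(\mathtt B_x,v-1)+1).
\end{align*}

\subsection{Neighborhoods}
\label{sec:nbr}

Cut $[n]$ into $r=\lceil n/c\rceil$ blocks of at most $c$ consecutive vertices.
Let $M[i]$ be the largest height in block $i$, which we find by a constant-time scan when needed,
and put $M[0]=\infty$. Define a tree on $[0..r]$ in which the parent of $i\ge1$ is the largest
$j<i$ with $M[j]>M[i]$, and order children increasingly.

A node $j$ lies in the subtree of $k$ iff $k\le j$ and $M[k]=\max M[k..j]$.
So each subtree is an interval that starts at its root, and preorder is the numerical order.
We can therefore store the tree using Lemma~\ref{lem:trees}.
A left sibling of $k$ lies strictly between $\op{parent}(k)$ and $k$, so its value is below $M[k]$.
Thus $M[k]$ is the largest value in the subtrees of $k$ and of its left siblings.

\begin{lemma}[Previous high block]
\label{lem:prev}
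Given $i\in[r]$ and $\theta\le M[i]$, the following procedure returns the largest $j<i$ with
$M[j]>\theta$. Each iteration of its loop starts at a node $k$ whose subtree is $[k..i-1]$.
\begin{quote}\upshape
$j\gets\op{parent}(i)$;\quad $k\gets\op{prev\_sibling}(i)$\\
\textbf{while} $k\ne\text{null}$ and $M[k]>\theta$ \textbf{do}\quad
$(j,k)\gets(k,\op{last\_child}(k))$\\
\textbf{return} $j$
\end{quote}
\end{lemma}

\begin{proof}
The initialization establishes the following invariant, and each iteration preserves it:
$j<i$, $M[j]>\theta$, and the nodes strictly between $j$ and $i$ are exactly those in the subtrees
of $k$ and of its left siblings (none if $k$ is null). In particular, the subtree of $k$ ends at $i-1$.
When the loop stops, either there are no such nodes or all have value at most $M[k]\le\theta$.
\end{proof}

\paragraph{Next neighbor.}
We list $N^-(v)$ from right to left. Given $w=v$ or $w\in N^-(v)$, the next entry is the closest
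vertex to the left of $w$ that is higher than $v$. We first look for it in the block $i$ of $w$.
If that fails, we apply Lemma~\ref{lem:prev} with $\theta=y(v)\le y(w)\le M[i]$ and scan the
returned block from the right. A return value of $0$ means that $N^-(v)$ is exhausted.

During a full pass, the procedure is called at most once for each $i$.
The node $k$ of an iteration determines $i$, and $k$ increases within a call, so no $k$ is used twice.
Each such block $k$ lies to the left of $v$ and has $M[k]>y(v)$, so it contains an element of $N^-(v)$.
The pass therefore takes $O(|N^-(v)|+1)$ time.

A second tree, built for the half-turned point set, lists $N^+(v)$ in the same way.
The adjacency list of $v$ is $N^-(v)$ followed by $N^+(v)$, and $\Next(v,w)$ compares $w$ with $v$
to decide which part it is in. A full pass answers \Nbr{} and \Deg{} in $O(\Deg(v)+1)$ time.

\subsection{Distance and Shortest Paths}
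\label{sec:dist}

Equal or adjacent vertices are handled directly, so by symmetry we may assume $u\prec v$.
Define $h(w)=a^+(b^+(w))\in A$ for every vertex $w$, and for $s,t\in A$ let
\[
\steps(s,t)=\min\{i\ge0: h^i(s)\ge t\}.
\]
We first reduce distances to $\steps$ and then show how to evaluate it.
For a vertex $z$, put $\climb(u,z)=0$ if $y(u)\ge y(z)$, and otherwise
\[
\climb(u,z)=\min\bigl\{\,1+2\steps(a^+(u),a^-(z)),\;\;2+2\steps(h(u),a^-(z))\,\bigr\}.
\]
As the next proof shows, this is the distance from $u$ to the set of vertices at least as high as~$z$.

\begin{lemma}[Distance formula]
\label{lem:dist}
If $u\prec v$, then
\[
\Dist(u,v)=\min\bigl\{\,1+\climb(u,v),\;\;2+\climb(u,b^-(v))\,\bigr\}.
\]
If this is finite, then $a^+(u)$ or $b^+(u)$ is the second vertex of a shortest path from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $D_k$ be the set of vertices within distance $k$ of $u$. Let $p_k$ be its rightmost and $q_k$
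its highest vertex, so $p_0=q_0=u$. The set $D_{k+1}$ is the union of $N[w]$ over $w\in D_k$.
The highest vertex of $N[w]$ is $a^+(w)$, and its height is nondecreasing in $w$.
This argument, and the same one with the two axes exchanged, give
\begin{equation}\label{eq:ball}
q_{k+1}=a^+(p_k),\qquad p_{k+1}=b^+(q_k).
\end{equation}
Hence $q_{2i+1}=h^i(a^+(u))$ and $q_{2i+2}=h^i(h(u))$ for $i\ge0$.
A vertex $s\in A$ satisfies $y(s)\ge y(z)$ iff $s\ge a^-(z)$, so
$\climb(u,z)=\min\{k: y(q_k)\ge y(z)\}$.

Next, every walk from $u$ to a vertex $w\not\prec v$ meets $N[v]$. (We allow walks to pause.)
Indeed, let $z$ be its first vertex with $z\not\prec v$, and let $z'\prec v$ be the one before.
If $v\prec z$, then $z'\prec z$, which is impossible for consecutive vertices of a walk.
So $z\in N[v]$. Conversely, no vertex of $N[v]$ is $\prec v$. It follows that
\[
\Dist(u,v)\le k+1
\iff \text{some $w\in D_k$ has $w\not\prec v$}
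\iff y(q_k)\ge y(v)\ \text{ or }\ p_k\ge v .
\]
The first alternative first holds at $k=\climb(u,v)$. The second fails for $k=0$.
For $k\ge1$, by~\eqref{eq:ball}, it says that some vertex $w\ge v$ has $y(w)\le y(q_{k-1})$,
that is, $y(q_{k-1})\ge y(b^-(v))$. So it first holds at $k=1+\climb(u,b^-(v))$.
This proves the formula.

Finally, let $\Dist(u,v)=k+1$ be finite; note that $k\ge1$. One of $p_k,q_k$ is $\not\prec v$.
Unwinding~\eqref{eq:ball} gives a walk of $k$ steps from $u$ to that vertex, whose first step leads
to some $w\in\{a^+(u),b^+(u)\}$. The walk meets $N[v]$, and $u\notin N[v]$, so $\Dist(w,v)\le k$.
\end{proof}

On $A$, the map $h$ is nondecreasing: $y$ increases on $A$, $b^+(w)$ is nondecreasing in $y(w)$,
and $a^+(w)$ is nondecreasing in $w$. For $s\in A$, the inequality $b^+(s)\ge s$ also gives
$h(s)\ge a^+(s)=s$. So $h$ is the parent function of a forest on $A$ whose roots are the fixed
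points of $h$. Order roots and children increasingly, and let $\pre(s)\in[n]$ be the preorder
number of $s$. Call $s$ a \emph{level end} if it is the largest vertex of its depth in its tree.

\begin{lemma}[Counting steps; cf.~\cite{GP}]
\label{lem:steps}
Let $s<t$ be in $A$. If $[s..t-1]$ contains a root, then $\steps(s,t)=\infty$.
Otherwise, with $k$ the number of level ends in $[s..t-1]$,
\[
\steps(s,t)=\begin{cases}k&\text{if }\pre(s)>\pre(t),\\ k+1&\text{if }\pre(s)<\pre(t).\end{cases}
\]
\end{lemma}

\begin{proof}
The iterates of $s$ increase until they reach the first fixed point $\rho\ge s$, which they
cannot pass because $h$ is nondecreasing. This proves the first claim. It also shows that each
tree consists of consecutive elements of $A$ and ends with its root.
In the remaining case, $s$ and $t$ therefore lie in the tree of $\rho$.

Any two vertices $w<w'$ of this tree satisfy $h^i(w)\le h^i(w')\le\rho$ for all $i$.
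This has two consequences. First, $\dep(w)\ge\dep(w')$. So the levels occupy consecutive ranges
of $A$, deepest first, and $k=\dep(s)-\dep(t)$. Second, if $w$ and $w'$ have equal depth, then at
their lowest common ancestor the child leading to $w$ precedes the one leading to $w'$.
So the whole subtree of $w$ precedes $w'$ in preorder.

Let $s'=h^k(s)$, the ancestor of $s$ at the depth of $t$. Earlier iterates of $s$ are deeper than
$t$, hence smaller. If $s'\ge t$, then $\steps(s,t)=k$ and $\pre(s)\ge\pre(s')\ge\pre(t)$.
If $s'<t$, then $\pre(s)<\pre(t)$; moreover, $h(s')$ has smaller depth than $t$ and so exceeds it,
which gives $\steps(s,t)=k+1$.
\end{proof}

\paragraph{Distance.}
We now fill the free cells:
\[
\Pi[s]=\pre(s)\qquad\text{for all }s\in A.
\]
Two more bitvectors of length $n$ mark the roots and the level ends; nothing else is stored about
the forest. We have $\steps(s,t)=0$ for $s\ge t$. For $s<t$, Lemma~\ref{lem:steps} evaluates
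$\steps(s,t)$ from four rank queries and a comparison of $\Pi[s]$ with $\Pi[t]$.
Lemma~\ref{lem:dist} needs at most four such values, so \Dist{} takes constant time.

\paragraph{Shortest paths.}
If $u=v$ or $\Dist(u,v)=\infty$, there is no successor, and if $u$ and $v$ are adjacent, it is $v$.
Otherwise, $\Succ(u,v)$ tries the four vertices $w\in\{a^\pm(u),b^\pm(u)\}\subseteq N[u]$ and
returns one with $\Dist(w,v)=\Dist(u,v)-1$. One exists by Lemma~\ref{lem:dist} if $u\prec v$,
and by the same lemma after a half-turn if $v\prec u$.
This takes constant time, and repeating it answers \Path.

\begin{example}
Take $y=(5,3,10,9,1,4,2,7,11,8,6)$, an example used in~\cite{BG,TWZ}.
Here $A=\{1,3,9\}$ and $h$ maps $1\mapsto3\mapsto9\mapsto9$, so
$\Pi=(\mathbf3,3,\mathbf2,9,1,4,2,7,\mathbf1,8,6)$, with preorder numbers in bold.
For $u=2$ and $v=9$ we find $b^-(9)=11$, $\climb(2,9)=4$, and $\climb(2,11)=2$.
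The distance is $\min\{5,4\}=4$, attained by the path $2,7,3,11,9$.
\end{example}

\paragraph{Space.}
We pack $\Pi$ in the usual way, writing each group of $c$ entries as one $c$-digit number in base $n$.
Such a number takes $\lceil c\lg n\rceil$ bits, a constant number of words, so a digit can be
extracted in constant time. Thus $\Pi$ takes at most $n\lg n+n/c+O(\log n)$ bits.
The six bitvectors take $6n+o(n)$ bits, and the two trees of Section~\ref{sec:nbr} take
$4n/c+o(n)$ bits. Since $5/c\le\varepsilon$, part~(i) of Theorem~\ref{thm:main} is proved.

\subsection{Degrees}
\label{sec:deg}

For a permutation $\sigma$ of $[m]$, let $C_\sigma(i,j)=|\{w\in[i]:\sigma(w)\le j\}|$.
Then $|N^-(v)|=v-C_y(v,y(v))$ and $|N^+(v)|=y(v)-C_y(v,y(v))$, so
\begin{equation}\label{eq:deg}
\Deg(v)=v+y(v)-2\,C_y(v,y(v)).
\end{equation}
Only $n$ values of $C_y$ are ever needed. We can therefore use a rough estimate and store its
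error at each of them.

\begin{lemma}[Approximate counting]
\label{lem:count}
Let $f\ge2$, $g\ge1$, and $d\ge0$ be integers, and let $\sigma$ be a permutation of $[m]$ with $m=gf^d$.
There is a table of $df^{d+1}$ numbers in $[0..m]$ from which, given $i\in[m]$ and $j\in[0..m]$,
we can compute in $O(d+1)$ arithmetic operations and lookups an integer $\tilde C_\sigma(i,j)$ with
\[
0\le C_\sigma(i,j)-\tilde C_\sigma(i,j)\le(d+1)g.
\]
\end{lemma}

\begin{proof}
For $d=0$, store nothing and return $0$. For $d\ge1$, cut the positions into $f$ slabs of width
$m'=m/f$. Let $\sigma_0,\dots,\sigma_{f-1}$ be the permutations of $[m']$ obtained by replacing the
values in each slab by their ranks in that slab. Store $C_\sigma(km',\ell g)$ for all $k\in[f]$ and
$\ell\in[f^d]$, followed by the tables for $\sigma_0,\dots,\sigma_{f-1}$.
These are $f^{d+1}+f\cdot(d-1)f^d=df^{d+1}$ numbers. The subtables have equal sizes, so we locate
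them by arithmetic.

Given $(i,j)$, round $j$ down to a multiple $j'$ of $g$. Since $\sigma$ is a permutation, this
lowers the count by less than $g$. Choose $k$ with $km'<i\le(k+1)m'$, and let
$\alpha=C_\sigma(km',j')$ and $\beta=C_\sigma((k+1)m',j')$; each is stored, or is zero because one
of its arguments is zero. The values at most $j'$ in slab $k$ are exactly its $\beta-\alpha$
smallest values, so
\[
C_\sigma(i,j')=\alpha+C_{\sigma_k}(i-km',\,\beta-\alpha).
\]
Estimate the last term recursively, which loses at most $dg$ more.
\end{proof}

Put $f=\lceil n^{1/\tau}\rceil$ and $g=f^4$. The bound on $\tau$ gives $f\ge\lg n\ge\tau$.
Let $d\ge0$ be minimal with $m=gf^d\ge n$, so $d\le\tau$.
Extend $y$ to $[m]$ by fixed points and apply Lemma~\ref{lem:count}.
If $d=0$, the table is empty. Otherwise $m<fn\le n^2$, and the table holds
\[
df^{d+1}=\frac{dm}{f^3}<\frac{\tau n}{f^2}\le\frac n{\lg n}
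\]
numbers of $O(\log n)$ bits each, which is $O(n)$ bits.

For each vertex $v$, we store the error $C_y(v,y(v))-\tilde C_y(v,y(v))$ in an array of fixed-width cells.
It lies between $0$ and $(d+1)g\le2f^5$, so $O(\log f)=O(\log n/\tau)$ bits per cell suffice.
A query computes the estimate in $O(\tau)$ time, adds the stored error, and applies~\eqref{eq:deg}.
This proves part~(ii), and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion}
\label{sec:conclusion}

One array, six bitvectors, and two small trees give the constant-time representation of~\cite{TWZ}.
A table of sampled counts and an array of corrections then make its grid-based representation
unnecessary. We close with two questions.
\begin{enumerate}
\item The first open problem in~\cite{TWZ} asks for constant-time degrees in succinct space,
alongside the other queries. Theorem~\ref{thm:main} gives succinct space for every
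$\tau\to\infty$, and constant time with $(1+\delta)\,n\lg n+O(n)$ bits for every fixed $\delta>0$.
Can both be had at once?
\item We have treated only the main theorem of~\cite{TWZ}. Its distance oracles for bipartite and
circular PGs and its semi-distributed representation keep all distance information in $O(n)$ bits
outside the permutation, whereas ours uses the array cells.
Do those results have equally elementary proofs?
\end{enumerate}

\end{document}
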